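# A short computer-free proof of the presentation, multiplier and congruence kernel of the twisted twin of the Grigorchuk group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi and Siegenthaler found an endomorphic presentation of the twisted twin of the Grigorchuk group, and computed its Schur multiplier and its congruence kernel. Their proofs use machine computations. We give short proofs of all three results by hand, with the same relators and the same module structures.

## 1. Introduction

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Let
$$F=\langle a,b,c,d\mid a^2,b^2,c^2,d^2\rangle .$$
Define $\psi:F\to F\wr C_2=(F\times F)\rtimes\langle\sigma\rangle$ by
$$\psi(a)=\sigma,\qquad \psi(b)=(c,a),\qquad \psi(c)=(a,d),\qquad \psi(d)=(1,b).$$
This recursion defines an action of $F$ on the binary tree $X^*$, where $X=\{0,1\}$. Let $\Omega$ be its kernel. The *twisted twin* of the Grigorchuk group is $G=F/\Omega$.

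Let $\varphi$ be the substitution
$$a\mapsto c^a,\qquad b\mapsto d,\qquad c\mapsto b^a,\qquad d\mapsto c,$$
and put
$$r_1=[d^a,d],\qquad r_2=[d,c^ab],\qquad r_3=[d,(c^ab)^c],\qquad r_4=[c^ab,cb^a].$$
Write $\mathrm{St}(n)$ for the pointwise stabilizer of $X^n$ in $G$. Let $\overline G=\varprojlim G/\mathrm{St}(n)$, and let $\widehat G$ be the profinite completion of $G$.

**Theorem** (Bartholdi–Siegenthaler [BS]).

**A.** *The group $G$ has the presentation*
$$G=\langle a,b,c,d\mid a^2,b^2,c^2,d^2,\ \varphi^n(r_i)\ \ (n\ge0,\ 1\le i\le4)\rangle.$$

**B.** *The Schur multiplier $H_2(G,\mathbb Z)$ is a free $\mathbb F_2[\varphi]$-module on the classes of $r_1,r_2,r_3,r_4$. In particular, $G$ is not finitely presented.*

**C.** *The congruence kernel $\ker(\widehat G\to\overline G)$ is isomorphic, as a profinite $\overline G$-module, to $(\mathbb Z/4)[[X^\omega]]=\varprojlim(\mathbb Z/4)[X^n]$.*

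Since $\varphi$ sends generators to conjugates of generators, it makes no difference whether the four squares in A are also iterated. So A is exactly the L-presentation of [BS, Theorem 4.1]. These are the three results announced in the abstract of [BS]. We do not treat that paper's further results on germs and the lower central series.

### Previous proofs

The models for A and B are Lysionok's presentation of the Grigorchuk group [L] and Grigorchuk's computation of its multiplier [G1]. Sidki [S] and Bartholdi [B] developed general methods for finding such presentations, but these do not by themselves give the four relators above.

For $G$, the only proofs I know are those of [BS]. The computation in C is also sketched in [BSZ]. Hartung [H] computes quotients of the multiplier by machine and refers to [BS] for the proof of B. The authors of [BS] estimate that writing out their computations by hand would treble the length of their paper.

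### What is new

The statements are those of [BS]. The contribution is to replace their computations by short arguments.

* For A, [BS] applies Reidemeister–Schreier rewriting to a subgroup of infinite index and arrives at 24 iterated relators. These are reduced to four by a Knuth–Bendix run producing a few thousand rules. We show directly that the four relators force two subgroups to commute (Lemma 1). No larger presentation is needed.
* For B, [BS] proves independence by an induction whose base case is computed in a nilpotent quotient of class 7. We evaluate four bilinear forms.
* For C, [BS] uses computations in finite quotients, coset enumeration, and a structure theorem from [BSZ]. We use parities of permutations, three short identities, and the Pauli matrices.

The maps $\varphi,\theta,\Psi$ and the subgroups $B,K$ below come from [BS]. The descent to sections in the proof of A follows [L, S, B]. Everything we need about them is proved here. The only outside results used are two textbook facts of group homology, stated in §3.

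## 2. The presentation

Let $N$ be the normal closure in $F$ of all the $\varphi^n(r_i)$, so that $\varphi(N)\le N$. We must show that $N=\Omega$.

Let $\Sigma=\langle b,c,d,b^a,c^a,d^a\rangle$, the subgroup of index two in $F$ that fixes the first level. It is generated by $\varphi(F)$ and $\varphi(F)^a$. An element $w$ lies in $\Omega$ if and only if $w\in\Sigma$ and $\psi(w)\in\Omega\times\Omega$.

Let $D=\langle a,d\rangle$, and define $\theta:F\to D$ by $a,b,c,d\mapsto d,1,a,a$. Checking on generators gives
$$\psi\varphi(g)=(\theta(g),g)\qquad(g\in F).\tag{1}$$
Put
$$x=dc,\qquad B=\langle b^w,x^w: w\in D\rangle .$$
Then $x^d=x^{-1}$ and $\theta(B)=1$. Since $F=\langle D,b,x\rangle$, the subgroup $B$ is normal and $F=BD$.

For $u,v\in B$ put
$$\{u,v\}=[\varphi(u)^a,\varphi(v)].$$
By (1), $\psi\{u,v\}=[(u,1),(1,v)]=1$. Since $\varphi(b)=d$ and $\varphi(x)=cb^a$, the four relators are
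$$r_1=\{b,b\},\qquad r_2=\{x,b\}^{-1},\qquad r_3=\{x^a,b\}^{-1},\qquad r_4=\{x,x\}.\tag{2}$$

Each $\varphi^n(r_i)$ is a commutator of elements of $\Sigma$. The dihedral group $\theta(\Sigma)=\langle a,a^d\rangle$ has derived subgroup generated by $(ad)^4=r_1$. Hence
$$N\le\Sigma',\qquad \theta(N)\le\langle r_1\rangle.\tag{3}$$
By (2), $r_i\in\ker\psi\le\Omega$. If $g\in N\cap\Omega$, then $\varphi(g)\in\Omega$ by (1) and (3). By induction, $N\le\Omega$.

The next lemma is the main step.

**Lemma 1.** *We have $\{u,v\}\in N$ for all $u,v\in B$.*

*Proof.* We work in $F/N$, on which $\varphi$ acts, and keep the same names for elements and subgroups. Since $(ad)^4=1$ and $x^d=x^{-1}$, the subgroup generated by the $D$-conjugates of $x$ is
$$Y=\langle x,\ x^a,\ x^{ad},\ x^{ada}\rangle .$$
Put $P=\langle Y,b\rangle$.

*Step 1: $P^d=P$ and $B=\langle P,P^a\rangle$.*

By $r_1$ and $r_2$, the element $d$ commutes with $d^a\cdot c^ab=x^ab$. That is,
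$$x^{ad}\,b^d=x^a\,b.\tag{4}$$
So $d$ normalizes $P$. Therefore $c=dx$ normalizes both $P$ and $Y$, and
$$P^a=P^{ca}=\langle Y,e\rangle,\qquad\text{where } e=b^{ca}.$$
The relator $\varphi(r_2)=[c,ed]$ says that $ced=edc$, or equivalently $e^d=xex$. So $d$ also normalizes $P^a$. Thus $\langle P,P^a\rangle$ is $D$-invariant. It contains $b$ and $x$, so it equals $B$.

*Step 2: commutation.*

Write $u\perp v$ if $\{u,v\}=1$. For subsets, $\perp$ means that this holds for all pairs of elements. Each set $u^\perp=\{v\in B:u\perp v\}$ is a subgroup. Conjugating $\{u,v\}$ by $a$, $c$ and $c^a$ respectively shows that
$$u\perp v\quad\Longrightarrow\quad v\perp u,\qquad u^a\perp v^d,\qquad u^d\perp v^a.\tag{5}$$
By (2), we are given
$$b\perp b,\qquad x\perp b,\qquad x^a\perp b,\qquad x\perp x .$$

Since $x^d=x^{-1}$, rule (5) shows that $x^\perp$ is $a$-invariant. It contains $x$ and $b$, and hence $x^a$. It contains $b^d$ because $x^a\perp b$. By (4) it contains $x^{ad}$, and hence $x^{ada}$. So it contains $P$ and $P^a$, which gives $x\perp B$. By (5), $Y\perp B$.

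Together with $b\perp b$, this gives $P\perp P$. By (5), $P^a\perp P^d=P$, so $B\perp P$. By (5) again, $B\perp P^a$. Hence $B\perp B$. ∎

**Lemma 2.** *If $w\in\Sigma$ and $\psi(w)\in N\times N$, then $w\in N$.*

*Proof.* Put $J=N\cap\ker\psi$. The group $\Sigma$ is generated by $\varphi(B)^a$, $\varphi(B)$ and $\varphi(D)=\langle c,c^a\rangle=\varphi(D)^a$. The third subgroup normalizes the first two, which commute modulo $J$ by Lemma 1. So we can write
$$w=\varphi(u)^a\,\varphi(g)\,j\qquad(u\in B,\ g\in F,\ j\in J).$$
By (1), $\psi(w)=(u\theta(g),g)$. Thus $g\in N$. Then $\theta(g)\in N$ by (3), so $u\in N$. Hence $w\in N$. ∎

**Proof of A.** Suppose that $\Omega\ne N$. Call a word in $a,b,c,d$ *minimal* if it has the least possible length among words representing elements of $\Omega\setminus N$. The generators are involutions and act nontrivially on the tree. So a minimal word contains at least two different letters.

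Let $w$ be minimal, and compute $\psi(w)$ letter by letter. Each coordinate is a word whose length is at most the number of letters of $w$ other than $a$. By Lemma 2, one coordinate $w'$ represents an element of $\Omega\setminus N$. It follows that $w$ contains no $a$, and that $w'$ is again minimal. In particular $w'$ contains no $a$ either.

Now $w'$ is obtained from $w$ by one of the substitutions
$$(b,c,d)\mapsto(c,a,1),\qquad (b,c,d)\mapsto(a,d,b),$$
and no letter is erased or turned into $a$. The first substitution is impossible, since $w$ contains two different letters. So the second is used, and the letters occurring in $w$ are exactly $c$ and $d$. This conclusion holds for every minimal word. But the minimal word $w'$ contains $b$, a contradiction. ∎

We record two consequences. First, $\varphi$ induces an endomorphism of $G$. Second, by (3), $\theta$ induces a map from $G$ onto the dihedral group $D/\langle r_1\rangle$ of order 8. This map kills the image $\mathsf B$ of $B$ in $G$. It is an isomorphism on the image $\mathsf D$ of $D$, since $|\mathsf D|\le 8$. Hence
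$$G=\mathsf B\rtimes\mathsf D,\qquad \mathsf D=\langle a,d\mid a^2,d^2,(ad)^4\rangle.\tag{6}$$

## 3. The Schur multiplier

Put $M=\Omega/[\Omega,F]$, written additively. We use two standard facts [Br]. A free product of cyclic groups has $H_2=0$, and there is an exact sequence of integral homology groups
$$H_2(F)\to H_2(G)\to M\to H_1(F)\to H_1(G)\to0,$$
natural in the pair $(F,\Omega)$. Since $\Omega\le F'$, these give an isomorphism $H_2(G)\cong M$ compatible with $\varphi$.

Conjugation by $a$ inverts $r_1$ and $r_4$, and conjugation by $d$ inverts $r_2$ and $r_3$. So, by A, $M$ is an $\mathbb F_2[\varphi]$-module generated by the classes $\bar r_i$. It suffices to prove the following two statements.

**(i)** *$\varphi$ is injective on $M$.*

**(ii)** *$\bar r_1,\dots,\bar r_4$ are linearly independent modulo $\varphi M$.*

Indeed, suppose that $\sum p_i(\varphi)\bar r_i=0$ is a nontrivial relation. By (i) we may cancel the largest power of $\varphi$ dividing all the $p_i$. The result contradicts (ii).

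### Proof of (i)

For $w\in\Omega$ with $\psi(w)=(g,h)$, put $\Psi(w)=\bar g+\bar h\in M$. This is a homomorphism. It is invariant under conjugation by $F$, which only conjugates and permutes the coordinates. So it is defined on $M$.

By (1), $\Psi\varphi(\bar w)=\overline{\theta(w)}+\bar w$. By (3), the kernel of $\varphi$ on $M$ therefore lies in $\{0,\bar r_1\}$. It remains to show that $\varphi(r_1)=(ac)^8$ is not in $[\Omega,F]$.

Let $\rho$ be the retraction $a,b,c,d\mapsto a,c^a,c,1$ of $F$ onto the infinite dihedral group $\langle a,c\rangle$. Checking on generators gives $\rho\varphi(g)=\varphi(\theta(g))^a$. So $\rho$ kills $\varphi(B)$, and hence every $r_i$. By (3), it maps $\varphi(\Omega)$ into $\langle(ac)^8\rangle$. Therefore, by A,
$$\rho(\Omega)\le\langle(ac)^8\rangle,\qquad\rho([\Omega,F])\le\langle(ac)^{16}\rangle .$$
Since $\rho$ fixes $(ac)^8$, this proves (i). ∎

### Proof of (ii)

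Call $\beta:\mathsf B\times\mathsf B\to\mathbb F_2$ an *invariant form* if it is symmetric, is a homomorphism in each variable, and satisfies
$$\beta(u^a,v^d)=\beta(u,v).$$
The next lemma adapts the classical construction of a central extension from a bilinear form. Compare [Bl] for wreath products.

**Lemma 3.** *For every invariant form $\beta$, there is a linear functional on $M/\varphi M$ whose values on $\bar r_1,\dots,\bar r_4$ are*
$$\beta(b,b),\qquad\beta(x,b),\qquad\beta(x^a,b),\qquad\beta(x,x).$$

*Proof.* Let $H$ be generated by two copies $\{u_0\}$ and $\{u_1\}$ of $\mathsf B$ and a central element $z$, subject to $z^2=1$ and $[u_0,v_1]=z^{\beta(u,v)}$. We have $z\ne1$, as is shown by the model $\mathsf B\times\mathsf B\times\mathbb F_2$ with product
$$(u,v,i)(u',v',i')=(uu',\,vv',\,i+i'+\beta(u',v)).$$
Since $\beta$ is symmetric and invariant, the following formulas define automorphisms of $H$ of order two that fix $z$:
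$$a:\ u_0\leftrightarrow u_1,\qquad\qquad c:\ u_0\mapsto(u^a)_0,\quad v_1\mapsto(v^d)_1 .$$
As $(ad)^4=1$ in $G$, the automorphism $(c^ac)^4$ is trivial. So $T=\langle a,c\mid a^2,c^2,(ac)^8\rangle$ acts on $H$.

Define $f:F\to H\rtimes T$ by
$$a\mapsto a,\qquad b\mapsto(cx_1)^a,\qquad c\mapsto c,\qquad d\mapsto b_1 .$$
Here $(cx_1)^2=1$ because $x^d=x^{-1}$. The map $f\varphi$ sends $a,d,b,x$ to $c^a,c,b_1,x_1$. By (6), the assignment
$$a\mapsto c^a,\qquad d\mapsto c,\qquad v\mapsto v_1\quad(v\in\mathsf B)$$
defines a homomorphism on $G$, and $f\varphi$ factors through it. Hence
$$f\varphi(\Omega)=1,\qquad f\{u,v\}=[u_0,v_1]=z^{\beta(u,v)}.$$
By A and (2), $f$ maps $\Omega$ into the central subgroup $\langle z\rangle$ and induces the required functional. ∎

We now exhibit four invariant forms. Let $\chi_b,\chi_c:G\to\mathbb F_2$ count the letters $b$ and $c$ modulo 2. They are well defined because $\Omega\le F'$. They give the first three forms in the table below.

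For the fourth, define $\kappa:F\to\mathsf D$ by $a,b,c,d\mapsto a,d,1,d$. The group $\kappa(\Sigma)=\langle d,d^a\rangle$ is abelian, so $\kappa$ factors through $G$ by (3). Applying $\kappa$ to both coordinates of $\psi$ gives a homomorphism $\eta:G\to\mathsf D\wr C_2$ with
$$\eta(a)=\sigma,\qquad\eta(d)=(1,d),\qquad\eta(x)=(a,1),\qquad\eta(b)=(1,a).$$
The elements
$$e_0=(a,1),\qquad e_1=(1,a),\qquad e_2=(a^d,1),\qquad e_3=(1,a^d),$$
indexed by $\mathbb Z/4$, form a basis of an elementary abelian group $U$. Conjugation by $\eta(a)$ sends $e_i$ to $e_{1-i}$, and conjugation by $\eta(d)$ sends $e_i$ to $e_{-i}$. Thus $\eta(\mathsf B)=U$, with $\eta(x)=e_0$ and $\eta(x^a)=\eta(b)=e_1$.

Define a symmetric bilinear form on $U$ by
$$\langle e_i,e_j\rangle=1\iff i+j\in\{0,1\}\pmod 4 .$$
This condition is unchanged by $(i,j)\mapsto(1-i,-j)$. So $\langle\eta(u),\eta(v)\rangle$ is an invariant form.

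The values of the four forms are as follows.

| $\beta(u,v)$ | $(b,b)$ | $(x,b)$ | $(x^a,b)$ | $(x,x)$ |
|---|:-:|:-:|:-:|:-:|
| $\chi_b(u)\chi_b(v)$ | 1 | 0 | 0 | 0 |
| $\chi_c(u)\chi_c(v)$ | 0 | 0 | 0 | 1 |
| $\chi_b(u)\chi_c(v)+\chi_c(u)\chi_b(v)$ | 0 | 1 | 1 | 0 |
| $\langle\eta(u),\eta(v)\rangle$ | 0 | 1 | 0 | 1 |

The rows are linearly independent. By Lemma 3 this proves (ii), and hence B. ∎

## 4. The congruence kernel

We now work in $G$ and omit $\psi$ from the notation. For a vertex $v$, let $v*g$ be the tree automorphism acting as $g$ on the subtree at $v$ and trivially elsewhere. By (1) and induction, $G$ is transitive on every level. In particular it is infinite.

Let $K\le\mathsf B$ be the normal closure in $G$ of
$$k=bdc,\qquad p=[b,a],\qquad q=[b,d].$$

**Lemma 4.** *$K$ contains $\mathrm{St}(4)$.*

*Proof.* The group $G/K$ is generated by the image of $\mathsf D$ and the central image of $b$. So it has order at most 16.

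Let $\epsilon_n:G\to\mathbb F_2$ be the parity of the action on $X^n$. For $n\geq1$, $\epsilon_{n+1}(g)$ is the sum of $\epsilon_n$ over the two coordinates of $g$. So the values on $(a,b,c,d)$ are
$$\epsilon_1:(1,0,0,0),\qquad\epsilon_2:(0,1,1,0),\qquad\epsilon_3:(0,1,0,1).$$
Applying $\epsilon_3$ to both coordinates gives a map $G\to\mathbb F_2\wr C_2$. It sends $a$ to $\sigma$, kills $b$, and sends $c$ and $d$ to $(0,1)$. Pairing it with $\epsilon_2$ gives a surjection onto $(\mathbb F_2\wr C_2)\times\mathbb F_2$, a group of order 16. This surjection kills $k,p,q$, so its kernel is $K$. It also kills $\mathrm{St}(4)$. ∎

**Lemma 5.** *We have $\varphi(K)\le K$, and $V=K/[K,G]$ is finite. The image $\varphi(V)$ is a cyclic group $\langle y\rangle$ of order 4, and $\varphi(y)=y^{-1}$.*

*Proof.* We compute modulo $[K,G]$, so that $k,p,q$ are central. Conjugation by $b$ inverts $p$ and $q$, so $p^2=q^2=1$. Squaring $c=dbk$ gives $k^2=q$. Thus $V=\langle k,p\rangle$ is finite. Using $b^a=bp$ and $[d,d^a]=1$, we find
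$$\varphi(k)=dcb^a=k^bp=kp,$$
$$\varphi(p)=[d,c^a]=[d,d^ab]=q,\qquad\varphi(q)=[d,c]=[d,db]=q .$$
Hence $\varphi(K)\le K$, and $\varphi$ acts on $V$. Put $y=kp$. Then $y^2=q$ and $y^4=1$ in $V$. So $\varphi(V)=\langle y\rangle$ and $\varphi(y)=yq=y^{-1}$.

It remains to show that $y$ has order exactly 4. Define $\pi:F\to GL_2(\mathbb C)$ using the Pauli matrices:
$$a\mapsto I,\qquad b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad d\mapsto\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad c\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
These matrices commute up to sign, and $\pi(bdc)=iI$. So $\pi$ maps the subgroup $Z=F'\langle bdc\rangle$ to scalars. This subgroup is $\varphi$-invariant, because $\varphi$ permutes $b,c,d$ modulo $F'$.

Each $r_i$ is a commutator of two elements that are congruent modulo $Z$. The same is therefore true of each $\varphi^n(r_i)$. By A, $\pi$ factors through $G$. It maps $K$ to scalars, so it kills $[K,G]$. Finally, $\pi(y)=iI$ has order 4. ∎

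For $g\in K$, formula (1) gives
$$1*g=\varphi(g),\qquad 0*g=\varphi(g)^a.\tag{7}$$
So $v*K\le K$ and $v*[K,G]\le[K,G]$ for all vertices $v$. We obtain two descending chains of normal subgroups of $G$:
$$K_n=\prod_{v\in X^n}v*K,\qquad L_n=\prod_{v\in X^n}v*[K,G].$$
By Lemma 4, $\mathrm{St}(n+4)\le K_n\le\mathrm{St}(n)$. By Lemma 5, $K_n/L_n=V^{X^n}$ is finite.

**Lemma 6.** *Every nontrivial normal subgroup $Q$ of $G$ contains some $L_n$.*

*Proof.* We begin with the usual double commutator argument [G2]. Choose $g\in Q$ moving a vertex $v$. For $s,t\in v*K$, the element $s^g$ commutes with $s$ and $t$. So $[s,t]=[[g,s],t]\in Q$, and thus $v*K'\le Q$.

Let $S_j\le G$ be the group induced on the subtree at $1^j$ by the stabilizer of $1^j$ in $K$. It is normal in $G$, since $\varphi^j(h)$ fixes $1^j$ and induces $h$ there. We have $S_j\le S_{j+1}$, since $\varphi(K)\le K$. Moreover, if $(g_0,g_1)\in S_j$, then $g_1\in S_{j+1}$, and conjugation by $a$ gives $g_0\in S_{j+1}$. Now:

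* $k=(ca,abd)$ gives $ca,\ abd\in S_1$.
* $(ca)^2=(ad,da)$ gives $ad\in S_2$. Then $abd=b^a\cdot ad$ gives $b\in S_2$.
* $b=(c,a)$ gives $a,c\in S_3$. So $S_3=G$.

Given $s\in K$ and $h\in G$, choose $t\in K$ that fixes $111$ and induces $h$ there. Then
$$111*[s,h]=[111*s,\,t]\in K'.$$
Hence $(v111)*[K,G]\le Q$. By normality and level-transitivity, $L_{|v|+3}\le Q$. ∎

**Proof of C.** This last step is the inverse limit argument of [BSZ], written out in our case. We have shown that $\overline G=\varprojlim G/K_n$ and $\widehat G=\varprojlim G/L_n$. Therefore
$$\ker(\widehat G\to\overline G)=\varprojlim K_n/L_n=\varprojlim V^{X^n}.$$
By (7), the transition map sends the class of $(vi)*g$ to the class of $v*\varphi(g)$, for $i\in X$. Its image lies in $\langle y\rangle^{X^n}$, so the limit equals $\varprojlim\langle y\rangle^{X^n}$.

By Lemma 5, $\langle y\rangle^{X^n}$ is a free $\mathbb Z/4$-module with basis
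$$y_v=v*y^{(-1)^n}\qquad(v\in X^n),$$
and the transition map sends $y_{vi}$ to $y_v$. Since $G$ acts trivially on $V$, conjugation by $g\in G$ sends $y_v$ to $y_{v^g}$. The inverse system is thus the system of permutation modules $(\mathbb Z/4)[X^n]$. Its limit is $(\mathbb Z/4)[[X^\omega]]$, and the identification is $\overline G$-equivariant by continuity. ∎
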